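\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mSR}{\mathrm{mSR}_{\alpha,\beta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact minimax and adaptive detection of multiple abrupt changes in a Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

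\begin{abstract}
A Poisson process with about $n$ points is tested for homogeneity against all bounded step intensities with at most $k$ change-points, with no condition on their heights or spacings. We determine the minimax $\mathbb L_2$ separation, with its exact constant, for $2\le k=o(n^2)$, which is the whole range where it tends to zero. There are three regimes. For $k\ll\sqrt n$, change-points count in pairs: the critical signal energy is $\lfloor k/2\rfloor$ times an explicit large deviation threshold, and a single test attains it for all such $k$. For $k\gg\sqrt n$, the critical energy is an explicit multiple of $(kn)^{1/3}$, and a count of close pairs with a triangular kernel is optimal. For $k$ of order $\sqrt n$, it is given by a convex variational problem on autocorrelations of all orders. In the last two regimes we obtain the limiting minimax power. We also find the exact price of adaptation to polynomial ranges of $k$ above $\sqrt n$, and show that an unknown baseline intensity leaves the minimax constants unchanged.
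\end{abstract}

\section{Introduction}

Event times recorded in health surveillance or on a computer network are commonly modelled by a Poisson process, and anomalies by steps in its intensity. An anomaly can be intermittent: a covert transmitter, for instance, may switch on and off many times, so briefly that no single episode is visible. We ask how large such a signal must be, in total, to be detected.

\paragraph*{Multiple changes in a Poisson process model}
We observe a Poisson process $N$ on $[0,1]$ with intensity $\lambda$ with respect to $L\,dt$, and write $P_\lambda$ for its law. Fix $0<\lambda_0<R$, and let $\cS_k[R]$ be the set of step functions $\lambda:[0,1]\to[0,R]$ with at most $k$ jumps. We test $(H_0)$ ``$\lambda=\lambda_0$'' against $(H_1)$ ``$\lambda\in\cS_k[R]\setminus\{\lambda_0\}$''.

Fromont, Grela and Le Gu\'evel \cite{FGL} studied a single jump and a single bump. When all parameters of the change are unknown, they found squared separation rates of order $\log\log L/L$ and $\log L/L$ respectively. They left aside alternatives with more than two change-points, and noted that their approach does not give exact constants. The present paper treats both questions.

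\paragraph*{The minimax criterion}
Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $d_2$ be the distance of $\mathbb L_2([0,1])$. As in \cite{Baraud,FGL}, the minimax separation rate is
\[
\mSR(\cS_k[R])=\inf_\phi\ \inf\Big\{r>0:\ \sup_{\lambda\in\cS_k[R],\ d_2(\lambda,\lambda_0)\ge r}P_\lambda(\phi=0)\le\beta\Big\},
\]
where $\phi$ ranges over tests of level $\alpha$. Tests may use external randomisation. Limits are taken as $L\to\infty$, with $k$ depending on $L$.

\paragraph*{Related minimax studies}
For one jump or one bump, exact constants are known in the Gaussian model \cite{ADH,ChanW,VFLR}, and for one bump in the density model \cite{RW}. With several change-points, sharp results mainly concern the energy that each change needs in order to be individually detected or localised; see \cite{VFLR,DW} and the references there. Global detection is possible well below such thresholds.

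The closest work on global detection is that of Kou and Walther \cite{KW}, which follows \cite{JCL}. They find the detection boundary for Gaussian data with blocks of a common positive height, whose number and length are powers of the sample size. This extends the sparse mixture boundary of Ingster \cite{Ingster} and Donoho and Jin \cite{DJ}, whose non-Gaussian form is in \cite{CW}. In $\cS_k[R]$, the signs, heights and lengths of the pieces are arbitrary and pieces may touch, so finding the hardest configuration is part of the problem.

Euclidean separation for sparse vectors is studied in \cite{Baraud,IS,CCT}, and exact asymptotics for smooth alternatives in \cite{Ermakov,IS,IK}. Rates over Besov bodies for Poisson processes are in \cite{FLR}. A bounded function with $k$ jumps lies in a Besov body of smoothness $1/2$ and radius of order $\sqrt k$, so the order of our upper bound for $k\gg\sqrt L$ can be anticipated from \cite{FLR}. For $\mathbb L_1$ separation of step densities, which behaves differently, see \cite{DKN}.

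\paragraph*{Contribution}
Let $\Phi$ be the standard normal distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, and
\[
n=\lambda_0L,\qquad D=R/\lambda_0,\qquad b=D-1,\qquad u=z_\alpha+z_\beta>0 .
\]
Two functions enter the result. With $\psi_s(x)=(1+x)^s-1-sx$ and $c_s=\psi_s(b)/b^2$, the first is
\begin{equation}\label{Lambda}
\Lambda(k)=\sup_{1<s\le2}\frac{(s-1)\log n-s\log k}{c_s},\qquad 1\le k\le\sqrt n .
\end{equation}
For the second, let $\cG$ be the set of step functions $g:\R\to[-1,b]$ with bounded support, and $J(g)$ the number of jumps of $g$. A \emph{cluster measure} is a finite measure $\nu$ on $\cG$, carried by functions supported in one bounded interval, with $\int J\,d\nu<\infty$. Write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $\mathbb L_2(\R)$, and $\varphi(x)=e^x-1-x$. Set
\begin{align}
\mathcal Q(\nu)^2&=\iiint\varphi\big(\ip{g}{g'(\cdot-t)}\big)\,dt\,d\nu(g)\,d\nu(g'),\nonumber\\
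\Gamma(x)&=\inf\Big\{\mathcal Q(\nu):\ \int J\,d\nu\le1,\ \int\|g\|^2d\nu\ge x\Big\}.\label{Gamma}
\end{align}
By Lemma \ref{auto}, $\Gamma$ is a convex increasing bijection of $[0,\infty)$.

\begin{theorem}\label{main}
As $L\to\infty$,
\[
\frac L{\lambda_0}\,\mSR(\cS_k[R])^2\sim
\begin{cases}
\lfloor k/2\rfloor\,\Lambda(k)&\text{if }k\ge2\text{ and }k/\sqrt n\to0,\\[3pt]
k\,\Gamma^{-1}\big(u\sqrt n/k\big)&\text{if }k\asymp\sqrt n,\\[3pt]
\big(\tfrac32D^2u^2\,k\,n\big)^{1/3}&\text{if }k/\sqrt n\to\infty\text{ and }k/n^2\to0 .
\end{cases}
\]
\end{theorem}

Any sequence with $2\le k=o(n^2)$ has a subsequence in one of these regimes. By monotonicity in $k$, the separation does not tend to zero when $k\ne o(n^2)$. The results on power, adaptation and unknown baselines are stated below. So is the analogue of the first regime for a Gaussian sequence, where no bound on the signal is needed.

\paragraph*{Organisation of the paper}
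Section \ref{known} treats a known baseline, giving for each regime a lower bound and then a test which attains it. Section \ref{unknown} treats an unknown baseline. The main proofs are in Section \ref{proofs}, and the technical lemmas in Section \ref{tech}.

\paragraph*{Notation}
From now on time is multiplied by $n$. The process then lives on $[0,n]$ and has intensity $1+h$, where $h(t)=\lambda(t/n)/\lambda_0-1$. The function $h$, extended by zero, ranges over the set $\cH_k$ of step functions $[0,n]\to[-1,b]$ with at most $k$ jumps in $(0,n)$. Its \emph{energy} is $\|h\|^2=L\,d_2^2(\lambda,\lambda_0)/\lambda_0$. We write $P_h,E_h,\Var_h$ accordingly, $\E$ for expectation under a prior, and
\[
\beta_n(k,\cE)=\inf_{\phi:\ P_0(\phi=1)\le\alpha}\ \sup_{h\in\cH_k,\ \|h\|^2\ge\cE}P_h(\phi=0).
\]
The likelihood ratio $Z_h=dP_h/dP_0=e^{-\int h}\prod_{t\in N}(1+h(t))$ satisfies
\begin{equation}\label{LR}
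E_0[Z_hZ_{h'}]=e^{\ip h{h'}},\qquad E_0[Z_h^s]=\exp\int\psi_s(h).
\end{equation}
For an interval $I$, $|I|$ is its length, $N(I)$ its number of points, and $5I$ the concentric interval of length $5|I|$. Positive constants $c,C$ may change from line to line. They may depend on fixed parameters, but not on $n$, $k$ or $h$.

\section{Detecting multiple changes in a known baseline intensity}\label{known}

\subsection{Minimax detection of rare changes}\label{sec:rare}

Assume here that $k\ge2$ and $k/\sqrt n\to0$, and put $m=\lfloor k/2\rfloor$.

\begin{proposition}[Minimax lower bound, rare changes]\label{LBrare}
For every $\varepsilon\in(0,1)$, $\beta_n(k,(1-\varepsilon)m\Lambda(k))\to1-\alpha$.
\end{proposition}

This bound comes from $m$ separate bumps of maximal height. An alternative may have twice as many non-zero pieces, but two neighbouring pieces share one unknown location. The test exploits this by counting joint exceedances on pairs of neighbouring windows. It is a two-window form of higher criticism \cite{DJ,KW}, built on approximating intervals as in \cite{RW,KW}.

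For an integer $Q\ge8$, let $\cP_Q$ be the family of partitions of $\R$ into cells
\[
\big(2^j(o+iq),\ 2^j(o+(i+1)q)\big],\qquad i\in\Z,
\]
indexed by the integers $|j|\le2Q$ and $0\le o<q\le2Q$. There are at most $20Q^3$ such partitions. Any interval of length $\ell\in[1,e^Q]$ contains a cell of length at least $(1-2/Q)\ell$, as one sees by choosing $j$ with $Q\le2^{-j}\ell<2Q$.

For a cell $I$ of length $\ell$ and an integer $0<|y|\le Q$, put $t=\lfloor\ell+y\sqrt\ell\rfloor$, $t_0=\lfloor\ell\rfloor$ and $\theta=p_\ell(t)/p_\ell(t_0)$. Here $p_\ell$ is the Poisson mass function with mean $\ell$, extended by zero. Define the score
\[
f_y(I)=\begin{cases}\one_{N(I)>t}+\theta\,\one_{N(I)\le t_0}&\text{if }y>0,\\
\one_{N(I)\le t}+\theta\,\one_{N(I)>t_0}&\text{if }y<0.\end{cases}
\]
The second term ensures that no alternative lowers the mean of the score (Lemma \ref{score}). Thus one part of a signal cannot mask another.

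A \emph{type of order $Q$} is a tuple $\tau=(\cT,y,\cT',y',i_0)$, with $\cT,\cT'\in\cP_Q$, $0<|y|,|y'|\le Q$ and $i_0\in\Z/5\Z$. There are at most $8000Q^8$ types. For each cell $I\subset[0,n]$ of $\cT$ whose index $i$ is congruent to $i_0$, set
\[
Y_I=f_y(I)\Big[1-\prod_{I'}\big(1-f_{y'}(I')\big)\Big],\qquad\text{and then}\qquad S_\tau=\sum_IY_I,
\]
where $I'$ runs over the cells of $\cT'$ contained in $[0,n]\cap(5I\setminus I)$. The $Y_I$ are independent and lie in $[0,1]$.

Choose $Q_0\ge8$ with $\sum_{Q\ge Q_0}(Q^{-3/2}+8000Q^{-2})\le\alpha/2$. The test $\phi^{(1)}$ rejects if one of the following holds, where $Q$ ranges over $Q_0\le Q\le\lceil\log n\rceil$.
\begin{itemize}
\item[(a)] $\big|N(I)-|I|\big|>|I|^{1/2}(\log n)^{1/4}$ for some $I=(0,2^j]$ or $I=(n-2^j,n]$ with $\sqrt{\log n}\le2^j\le n$.
\item[(b)] $X_Q>Q^{3/4}\sqrt{2d_Q}$ for some $Q$, where $X_Q=\sum_I[(N(I)-|I|)^2-N(I)]/|I|$ is summed over the $d_Q=\lfloor ne^{3-Q}\rfloor$ consecutive intervals of length $e^{Q-3}$ starting from $0$.
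\item[(c)] $S_\tau>E_0S_\tau+Q^5\sqrt{E_0S_\tau}$ for some $Q$ and some type $\tau$ of order $Q$.
\end{itemize}

\begin{proposition}[Minimax upper bound, rare changes]\label{UBrare}
The test $\phi^{(1)}$, which depends neither on $k$ nor on $R$, has level $\alpha$ for $n$ large. For every $\varepsilon>0$, $P_h(\phi^{(1)}=0)\to0$ uniformly over $h\in\cH_k$ with $\|h\|^2\ge(1+\varepsilon)m\Lambda(k)$.
\end{proposition}

\emph{Comments.} One always has $\Lambda(k)\asymp\log(n/k^2)$. For fixed $k$, $\Lambda(k)\sim b^2\log n/(D\log D-b)$, so a third change-point costs nothing to first order, while a fourth doubles the critical energy. The function $s\mapsto c_s$ is convex, with $c_2=1$ and derivative $\omega=(D^2\log D-b)/b^2$ at $2$. It follows that $\Lambda(k)=\log(n/k^2)$ as soon as $k\ge n^{(\omega-1)/(2\omega-1)}$.

\subsection{Minimax detection of frequent changes}\label{sec:freq}

Assume here that
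\begin{equation}\label{freq}
k/\sqrt n\to\infty,\qquad k/n^2\to0,\qquad \Big(\frac{2\cE^3}{3D^2kn}\Big)^{1/2}\to\gamma\in(0,\infty).
\end{equation}

\begin{proposition}[Minimax lower bound, frequent changes]\label{LBfreq}
Under \eqref{freq}, $\liminf\beta_n(k,\cE)\ge\Phi(z_\alpha-\gamma)$.
\end{proposition}

For $w>0$, let $K_w(x)=(1-|x|/w)_+$ and
\begin{equation}\label{Tw}
T_w=\sqrt{\frac3{4nw}}\iint_{[0,n]^2,\ s\ne t}K_w(s-t)\,(dN_s-ds)(dN_t-dt).
\end{equation}
The test $\phi^{(2)}$ takes $w=2\cE/(D^2k)$ and rejects when $T_w$ exceeds its $(1-\alpha)$-quantile under $P_0$.

\begin{proposition}[Minimax upper bound, frequent changes]\label{UBfreq}
Under \eqref{freq},
\[
\limsup\ \sup_{h\in\cH_k,\ \|h\|^2\ge\cE}P_h(\phi^{(2)}=0)\le\Phi(z_\alpha-\gamma).
\]
\end{proposition}

\emph{Comments.} The least favourable intensities in our proof consist of short bursts, during which $\lambda$ switches at random between $0$ and $R$ with mean $\lambda_0$. Almost all of their pieces contain no point. Such signals cannot be localised, and are seen only through a slight excess of close pairs.

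\subsection{Minimax detection in the critical case}

Assume here that $k/\sqrt n\to\kappa\in(0,\infty)$, and fix $x>0$.

\begin{proposition}[Minimax lower bound, critical case]\label{LBcrit}
One has $\liminf\beta_n(k,xk)\ge\Phi(z_\alpha-\kappa\Gamma(x))$.
\end{proposition}

\begin{proposition}[Minimax upper bound, critical case]\label{UBcrit}
One has $\limsup\beta_n(k,xk)\le\Phi(z_\alpha-\kappa\Gamma(x))$. The bound is approached by finite sums of translation invariant $U$-statistics of bounded range.
\end{proposition}

\emph{Comments.} Reducing a testing problem to a convex extremal problem is the method of Ingster and Suslina \cite{IS}, where the signal splits into coordinates. The number of jumps does not split in this way, since cutting a function into blocks creates jumps. Lemma \ref{local} overcomes this difficulty.

\subsection{Adaptation to the number of changes}

Adaptation to rare changes is free by Proposition \ref{UBrare}. For frequent changes, the $\log\log$ price discovered by Spokoiny \cite{Spokoiny} appears, and amounts exactly to replacing $u^2$ by $2\log\log n$. Fix $1/2<a_1<a_2<2$ and put
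\[
\bar\cE(k)=(3D^2kn\log\log n)^{1/3},\qquad
\mathcal A(t)=\bigcup_{n^{a_1}\le k\le n^{a_2}}\{h\in\cH_k:\ \|h\|^2\ge t\,\bar\cE(k)\},
\]
where $k$ may be real. Let $\phi^{(3)}$ reject if $T_w>(2\log\log n+4\log\log\log n)^{1/2}$ for some $w\in[(\log n)^4/n,1]$ which is an integer power of $1+1/\log\log n$.

\begin{proposition}[Exact price of adaptation]\label{adapt}
Let $\varepsilon\in(0,1)$.

$(i)$ Any level $\alpha$ tests $\phi$ satisfy $\liminf\sup_{h\in\mathcal A(1-\varepsilon)}P_h(\phi=0)\ge1-\alpha$.

$(ii)$ $P_0(\phi^{(3)}=1)\to0$ and $\sup_{h\in\mathcal A(1+\varepsilon)}P_h(\phi^{(3)}=0)\to0$.
\end{proposition}

\subsection{Summary and discussion}

The table gives the results in the original units, with $n=\lambda_0L$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
Number of changes&Equivalent of $\mSR^2$&Test statistics\\
\hline
$2\le k\ll\sqrt L$&$\lambda_0\lfloor k/2\rfloor\Lambda(k)/L$&two-window exceedance counts\\
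$k\asymp\sqrt L$&$\lambda_0k\,\Gamma^{-1}(u\sqrt n/k)/L$&local $U$-statistics\\
$\sqrt L\ll k\ll L^2$&$\big(\frac32\lambda_0^2R^2u^2k/L^2\big)^{1/3}$&$T_w$\\
$L^{a_1}\le k\le L^{a_2}$, unknown&$\big(3\lambda_0^2R^2k\log\log L/L^2\big)^{1/3}$&$\max_wT_w$\\
\hline
\end{tabular}
\end{center}
The single test $\max(\phi^{(1)},\phi^{(3)})$ attains the first and last lines together. The first line also has a counterpart in the standard Gaussian change-point model.

\begin{proposition}[Gaussian sequences]\label{gauss}
Observe $Y\sim\mathcal N(\mu,I_n)$, where $\mu\in\R^n$ has at most $k$ change-points, $k\ge2$ and $k/\sqrt n\to0$. The squared minimax Euclidean separation, from zero or from the constant vectors, is equivalent to
\[
2\lfloor k/2\rfloor\big(\sqrt{\log n}-\sqrt{\log k}\big)^2\ \text{ if }k\le n^{1/4},\qquad
\lfloor k/2\rfloor\log(n/k^2)\ \text{ if }k\ge n^{1/4},
\]
and is attained by a test which does not depend on $k$.
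\end{proposition}

Unlike those of \cite{FGL}, our results are asymptotic, and the thresholds of $\phi^{(1)}$ are chosen for the proof and not for moderate samples. We have no closed form for $\Gamma$, and we do not determine the exact price of adaptation in the immediate vicinity of $k=\sqrt n$ or $k=n^2$.

\section{Detecting multiple changes in an unknown baseline intensity}\label{unknown}

The null hypothesis is now that $\lambda$ is constant. Write $\bar\lambda=\int_0^1\lambda$, so that $d_2(\lambda,\bar\lambda)$ is the distance from $\lambda$ to the null hypothesis. Write $\rho(k,\lambda_0)$ for the known baseline rate of Theorem \ref{main}.

\begin{corollary}[No price for the baseline]\label{unk}
Let $2\le k=o(L^2)$. There are tests $\phi^u$, depending only on $(L,k,R,\alpha,\beta)$ and of level $\alpha$ under every constant intensity, with the following property. For all $\lambda_0\in(0,R)$, $\varepsilon\in(0,1)$ and all sequences $\lambda\in\cS_k[R]$ such that
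\[
\bar\lambda\to\lambda_0\quad\text{and}\quad d_2(\lambda,\bar\lambda)\ge(1+\varepsilon)\rho(k,\lambda_0),
\]
one has $\limsup P_\lambda(\phi^u=0)\le\beta$. For any given $\lambda_0$ and $\varepsilon$, no level $\alpha$ tests have this property with $1-\varepsilon$ in place of $1+\varepsilon$.
\end{corollary}

\section{Proofs of the main results}\label{proofs}

The left side of Theorem \ref{main} is at least $\cE$ if $\beta_n(k,\cE)>\beta$, and at most $\cE$ if $\beta_n(k,\cE)<\beta$. Moreover, $\Phi(z_\alpha-\gamma)=\beta$ exactly when $\gamma=u$. The theorem therefore follows from Propositions \ref{LBrare} to \ref{UBcrit}, using subsequences when $k\asymp\sqrt n$.

Each lower bound uses a prior which gives probability tending to one to the alternative. If $\bar P$ is the mixture, the maximal second kind error of $\phi$ is then at least $\bar P(\phi=0)-o(1)$. We write $\bar Z=d\bar P/dP_0$.

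\subsection{Proof of Proposition \ref{LBrare}}

Write $\Lambda=\Lambda(k)$. By Lemma \ref{lam}, $\Lambda\to\infty$, and there are a fixed $s_0>1$ and some $s\in[s_0,2]$ with
\begin{equation}\label{nearopt}
k^sn^{1-s}\le e^{-(1-\varepsilon/2)c_s\Lambda}.
\end{equation}
Let $\ell=(1-\varepsilon)\Lambda/b^2$ and $q=\lfloor n/(m\ell)\rfloor$, which both tend to infinity. Form $m$ groups of $q$ disjoint intervals of length $\ell$ in $[0,n]$. Choose one interval uniformly in each group, independently, and let $h=b$ on the chosen intervals and $h=0$ elsewhere. Then $h\in\cH_k$ and $\|h\|^2=(1-\varepsilon)m\Lambda$.

Under $P_0$, $\bar Z$ is a product of $m$ independent copies of $W=1+q^{-1}\sum_{i\le q}(Z_i-1)$. The $Z_i$ are i.i.d. with mean one, and $E_0Z_i^s=e^{(1-\varepsilon)c_s\Lambda}$ by \eqref{LR}. As in \cite{vBE}, we apply term by term the inequality $|x+y|^s\le|x|^s+s|x|^{s-1}\mathrm{sgn}(x)y+2|y|^s$, and obtain
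\[
E_0W^s\le1+2q^{1-s}E_0|Z_1-1|^s\le1+4q^{1-s}E_0Z_1^s .
\]
For $n$ large, $mq^{1-s}\le2\ell k^sn^{1-s}$. With \eqref{nearopt}, this gives $E_0\bar Z^s\le\exp(8\ell e^{-\varepsilon c_s\Lambda/2})\to1$. Hence $E_0\psi_s(\bar Z-1)\to0$. Since $\psi_s(x)\ge c\min(x^2,|x|)$ for $x\ge-1$ and $s\in[s_0,2]$, we get $E_0|\bar Z-1|\to0$. This proves $\liminf\beta_n\ge1-\alpha$, and a test which ignores the data gives $\beta_n\le1-\alpha$.

\subsection{Proof of Proposition \ref{UBrare}}

\emph{Level.} By Bernstein's inequality, (a) has null probability at most $C(\log n)e^{-c\sqrt{\log n}}\to0$. If $\bar h_I$ is the mean of $h$ on $I$, Poisson moments give
\begin{equation}\label{XQ}
E_hX_Q=\sum_I|I|\bar h_I^2,\qquad \Var_hX_Q=\sum_I\big[2(1+\bar h_I)^2+4(1+\bar h_I)|I|\bar h_I^2\big].
\end{equation}
Also $\Var_hS_\tau\le E_hS_\tau$. By Chebyshev's inequality and the choice of $Q_0$, (b) and (c) have total null probability at most $\alpha/2$.

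For the power, we may rename $\varepsilon$ and assume that $\|h\|^2\ge(1+6\varepsilon)m\Lambda(k)$, with $\varepsilon<1$. A \emph{piece} is a maximal interval on which $h$ is constant.

\medskip\noindent\emph{Step 1: end pieces and long pieces.}
We have $m\Lambda(k)\ge m\log(n/k^2)\ge c\log n$. Suppose that the first or last piece has energy at least $\varepsilon m\Lambda(k)/2$. Its length is then at least $c\log n$, so an interval $I$ of (a) lies inside it and covers at least half of it. Thus $|E_hN(I)-|I||\ge c\sqrt{|I|\log n}$ while $\Var_hN(I)\le D|I|$, and (a) holds with probability tending to one.

Call a piece \emph{long} if its length exceeds $n/k^2$. Suppose that the long pieces have total energy at least $\varepsilon m\Lambda(k)$, and take $Q=\lceil\log(n/k^2)\rceil$. The intervals of (b) have length at most $e^{-2}n/k^2$, so those inside a long piece cover at least half of it. Therefore $E_hX_Q\ge ckQ$, whereas $d_Q\le e^3k^2$. By \eqref{XQ}, $\Var_hX_Q\le C(k^2+E_hX_Q)$, and (b) holds with probability tending to one.

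\medskip\noindent\emph{Step 2: grouping the other pieces in pairs.}
Assume that neither case of Step 1 occurs. Split the interior pieces, of which there are at most $k-1$, into at most $m$ groups of one or two consecutive pieces. Delete the long pieces from the groups. The group energies $x_1\ge x_2\ge\dots$ have sum at least $(1+4\varepsilon)m\Lambda(k)$.

Since $\sum_{r\le m}\log(k/r)\le k\le3m$, Lemma \ref{lam}$(iii)$ gives $\sum_{r\le m}\Lambda(r)\le(1+o(1))m\Lambda(k)$. So $x_r\ge(1+3\varepsilon)\Lambda(r)$ for some $r\le m$. The same lemma and $\Lambda(1)\ge\log n$ provide a fixed $\rho\in(0,1)$ such that $(1+3\varepsilon)\Lambda(r)\ge(1+2\varepsilon)\Lambda(1)$ whenever $r<n^\rho$. In that case we replace $r$ by $1$. We have thus found $r$ groups, each of energy at least $(1+2\varepsilon)\Lambda(r)$, with
\[
r=1\qquad\text{or}\qquad n^\rho\le r\le k.
\]
Put $Q=\lceil\log(n/r^2)\rceil$. Then $Q\to\infty$, $Q\asymp\Lambda(r)$ and $e^Q\ge n/k^2$.

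\medskip\noindent\emph{Step 3: two windows for each group.}
Fix $\eta\in(0,1/3)$ with $(1-\eta)^3(1+2\varepsilon)>1+\varepsilon$, and consider one of the $r$ groups. Shrink its heights by a common factor until its energy is $X=(1+2\varepsilon)\Lambda(r)$. Discard a piece if its energy is now below $\eta X$. If only one piece remains, split it into halves. This leaves two adjacent intervals, each of energy at least $\eta X$, and so of length in $[cQ,n/k^2]$.

Replace each interval by a cell from $\cP_Q$ which covers a fraction at least $1-2/Q$ of it, and multiply the heights by $1-\eta$. We obtain cells $I,I'$, with lengths $n/k^2\ge\ell\ge\ell'\ge1$ and heights $\delta,\delta'\in[-1+\eta,b]$. For $n$ large, $I'\subset5I\setminus I$ and
\begin{equation}\label{template}
\ell\delta^2\asymp\ell'\delta'^2\asymp Q,\qquad \ell\delta^2+\ell'\delta'^2\ge(1+\varepsilon)\Lambda(r).
\end{equation}
The true signal satisfies $h/\delta\ge1/(1-\eta)$ on $I$, and $h/\delta'\ge1/(1-\eta)$ on $I'$.

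Let $\Psi(s)=\ell\psi_s(\delta)+\ell'\psi_s(\delta')$. By \eqref{psi} and \eqref{template},
\begin{equation}\label{Psi}
\Psi(s)\ge(1+\varepsilon)c_s\Lambda(r),\qquad1<s\le2.
\end{equation}
Given $\sigma\in[1,2]$, let $y,y'$ be the integers that Lemma \ref{score}$(ii)$ attaches to the two cells. Put
\[
p=E_0f_y(I)\,E_0f_{y'}(I'),\qquad \pi=E_hf_y(I)\,E_hf_{y'}(I').
\]
That lemma gives
\begin{equation}\label{ppi}
\log p\le\Psi(\sigma)-\sigma\Psi'(\sigma)+C\sqrt Q,\qquad
\log\pi\ge\Psi(\sigma)-(\sigma-1)\Psi'(\sigma)-C\sqrt Q .
\end{equation}
The cells and the integers $y,y'$ determine a type $\tau$, and $p$ depends only on $\tau$. Bounding the bracket in the definition of $Y_I$ by the sum of the scores, and using $\ell'\ge1$, we find
\begin{equation}\label{means}
E_0S_\tau\le np,\qquad E_0Y_I\le\min(1,4\ell p)\le2\sqrt{np}/k,\qquad E_hY_I\ge\pi .
\end{equation}

\medskip\noindent\emph{Step 4: the case $r=1$.}
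Take $\sigma=1$. By \eqref{Psi} and \eqref{Lambda}, $\Psi(s)\ge(1+\varepsilon)(s-1)\log n$. As $\Psi(1)=0$, we get $\Psi'(1)\ge(1+\varepsilon)\log n$. Hence $np\le n^{-\varepsilon/2}$, and the threshold for $S_\tau$ in (c) is below $1$ for $n$ large.

The mean of $N(I)$ lies beyond $\ell(1+\delta)$, in the direction of $\delta$, by at least $\eta\ell|\delta|\ge c\sqrt{\ell Q}$. Its variance is at most $D\ell$. So $f_y(I)=1$ with probability tending to one, and likewise $f_{y'}(I')=1$. Then $S_\tau\ge1$ and the test rejects.

\medskip\noindent\emph{Step 5: the case $r\ge n^\rho$.}
Let $G(s)=\Psi(s)+s\log r-(s-1)\log n$. For $1\le s\le1+\rho/2$ we have $G(s)\ge(\rho/2)\log n$. For $1+\rho/2\le s\le2$, \eqref{Psi} gives $G(s)\ge\varepsilon c_s\Lambda(r)$. So $G\ge cQ$ on $[1,2]$.

Let $\sigma$ minimise $G$ on $[1,2]$. Then $(\sigma-1)G'(\sigma)\le0\le(2-\sigma)G'(\sigma)$. Substituting $\Psi'=G'+\log(n/r)$ in \eqref{ppi} yields
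\begin{align*}
\log(r\pi)&\ge G(\sigma)-(\sigma-1)G'(\sigma)-C\sqrt Q,\\
\log\frac{(r\pi)^2}{np}&\ge G(\sigma)+(2-\sigma)G'(\sigma)-C\sqrt Q .
\end{align*}
Hence $r\pi\ge e^{cQ}\max(1,\sqrt{np})$ for each of the $r$ groups.

At least $r/(8000Q^8)$ of these groups share a type $\tau$, and their cells $I$ are distinct. Every other term of $S_\tau$ satisfies $E_hY_I\ge E_0Y_I$, by Lemma \ref{score}$(i)$ and independence. With \eqref{means} and $r\le k$, we conclude that
\[
\Delta:=E_hS_\tau-E_0S_\tau\ge\Big(\frac{e^{cQ}}{8000Q^8}-2\Big)\max(1,\sqrt{np}).
\]
Since $E_0S_\tau\le np$ and $\Var_hS_\tau\le np+\Delta$, (c) holds with probability tending to one. All the bounds are uniform in $h$.

\subsection{Proof of Proposition \ref{LBfreq}}\label{burst}

Fix $\eta>0$ and an integer $M\ge1/\eta$ with $(1+\eta)(1+D^2/(Mb))<1+3\eta$. Set
\[
w=\frac{2(1+3\eta)\cE}{D^2k},\qquad B=(M+1)w,\qquad d=\lfloor n/B\rfloor,\qquad \pi=\frac{(1+\eta)\cE}{dMwb}.
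\]
By \eqref{freq}, $w\to0$ and $\pi\asymp\cE/n\to0$. A \emph{burst} is the random function on $[0,B]$ given by
\[
g=\sum_{i=1}^M\xi_i\one_{(U+(i-1)w,\ U+iw]}.
\]
Here $U$ is uniform on $[0,w]$, each $\xi_i$ equals $b$ with probability $1/D$ and $-1$ otherwise, and all these variables are independent. Thus $\E\xi_i=0$, $\E\xi_i^2=b$, and $\xi_i\ne\xi_{i+1}$ with probability $2b/D^2$. On each of the first $d$ blocks of length $B$, independently, let $h$ be a burst with probability $\pi$. Let $h=0$ elsewhere.

The expected energy is $(1+\eta)\cE$. The expected number of jumps is at most
\[
d\pi\Big(\frac{2Mb}{D^2}+2\Big)=k\,\frac{(1+\eta)(1+D^2/(Mb))}{1+3\eta}.
\]
As $d\pi\asymp k\to\infty$, the law of large numbers shows that the prior concentrates on the alternative.

The likelihood ratio of a block is $1+V$, with $V=\pi(\E Z_g-1)$. For independent bursts $g,g'$, we have $\E\ip g{g'}=0$ and $|\ip g{g'}|\le Cw$. Moreover, $0\le\E[g(s)g(t)]\le bK_w(s-t)$, so
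\[
\E\ip g{g'}^2=\iint\big(\E[g(s)g(t)]\big)^2ds\,dt\le\tfrac23b^2Bw .
\]
By \eqref{LR}, it follows that
\begin{equation}\label{burstvar}
dE_0V^2=d\pi^2\big(\E e^{\ip g{g'}}-1\big)\le d\pi^2\big(\tfrac13b^2Bw+Cw^3\big)\le(1+o(1))(1+3\eta)^5\frac{2\cE^3}{3D^2kn}.
\end{equation}
Since $\E g(t)=0$ and $|\int g|\le Cw$, we have $|\E Z_g-1|\le Cw$ if the block holds at most one point. If it holds $j\ge2$ points, $|\E Z_g-1|\le CD^j$. Hence
\begin{equation}\label{burstthird}
dE_0|V|^3\le Cd\pi^3w^2\le C\pi\cE^3/(kn)\to0 .
\end{equation}
We apply Lemma \ref{product}$(i)$ and let $\eta\to0$.

\subsection{Proof of Proposition \ref{UBfreq}}

For $h\in\cH_k$ we have $J(h)\le k+2$. We use \eqref{cone}, together with $\int K_w=w$ and $\int|x|K_w(x)dx=w^2/3$, and obtain
\[
E_hT_w=\sqrt{\frac3{4nw}}\int K_w\,A_2h\ge\sqrt{\frac{3w}{4n}}\Big(\|h\|^2-\frac{D^2(k+2)w}6\Big).
\]
If $w\sim2\cE/(D^2k)$ and $\|h\|^2\ge\cE$, this gives
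\begin{equation}\label{meanT}
E_hT_w\ge(1-o(1))\Big(\frac{2\cE^3}{3D^2kn}\Big)^{1/2}\frac{\|h\|^2}\cE .
\end{equation}
Writing $dN-dt=(dN-(1+h)dt)+h\,dt$, we find
\[
\frac{4nw}3\Var_hT_w=2\iint_{[0,n]^2}K_w^2(s-t)(1+h(s))(1+h(t))\,ds\,dt+4\int_0^n(K_w*h)^2(1+h).
\]
Now $\int K_w^2=2w/3$, $\int|h|\le\sqrt n\|h\|$ and $\|K_w*h\|\le w\|h\|$. For $w\le1$, therefore,
\begin{equation}\label{varT}
|\Var_hT_w-1|\le C\big(1/n+\|h\|/\sqrt n\big)\le C .
\end{equation}

Split the double integral in \eqref{Tw} according to the interval $((j-1)w,jw]$ which contains $\min(s,t)$. The terms form a $1$-dependent sequence. Each is at most $C(X(X-1)+wX+w^2)$ in absolute value, where $X$ is a Poisson count of mean at most $2Dw$. Its third absolute moment is thus at most $Cw^2$. After normalisation, the centred third absolute moments of the terms have sum at most
\begin{equation}\label{thirdT}
C(nw)^{-1/2}.
\end{equation}
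Under \eqref{freq}, $w\to0$, $nw\to\infty$ and $\cE=o(n)$. Lemma \ref{power} now applies.

\subsection{Proof of Proposition \ref{LBcrit}}

Fix $\eta>0$. By continuity of $\Gamma$, there is a cluster measure $\nu$ with
\[
\int J\,d\nu<1,\qquad\int\|g\|^2d\nu>x,\qquad\mathcal Q(\nu)<\Gamma(x)+\eta .
\]
We may also assume that $\mu:=\int(\int g)\,d\nu$ vanishes. Indeed, add to $\nu$ a small mass $\delta$ at the function $-\mu(\delta\ell)^{-1}\one_{[0,\ell]}$. This adds $2\delta$ to $\int J\,d\nu$. By \eqref{short}, it changes $\mathcal Q(\nu)$ by $O(\ell^{-1/2})$ as $\ell\to\infty$.

Let $[0,\ell]$ now contain all the supports, and let $|\nu|$ be the total mass. Fix $B\ge2\ell$, and put $d=\lfloor n/B\rfloor$ and $\pi=k|\nu|/d$. Let $G=g(\cdot-U)$, where $g$ has law $\nu/|\nu|$ and $U$ is independent and uniform on $[0,B-\ell]$. On each of the $d$ blocks of length $B$, independently, let $h$ be a copy of $G$ with probability $\pi$. Let $h=0$ elsewhere. By the law of large numbers, with probability tending to one, $h\in\cH_k$ and $\|h\|^2\ge xk$.

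Put $V=\pi(\E Z_G-1)$, and let $G'$ be an independent copy of $G$. By \eqref{LR},
\[
dE_0V^2=d\pi^2\,\E\varphi(\ip G{G'})+d\pi^2\|\E G\|^2,\qquad d\pi^2\to\kappa^2|\nu|^2B .
\]
The difference of the two shifts has density at most $1/(B-\ell)$, and $\varphi\ge0$. So the first term is at most $\kappa^2\mathcal Q(\nu)^2B/(B-\ell)+o(1)$. Since $\mu=0$, the function $\E G$ vanishes on $[\ell,B-\ell]$, and it is bounded by $C/B$ elsewhere. So the second term is at most $C/B+o(1)$, with $C$ independent of $B$.

Finally, \eqref{LR} gives $dE_0|V|^3=O(d\pi^3)\to0$. We apply Lemma \ref{product}$(i)$, then let $B\to\infty$ and $\eta\to0$.

\subsection{Proof of Proposition \ref{UBcrit}}

We use the notation of Section \ref{sec:auto}. Fix $x'\in(0,x)$, a small $\eta>0$, and $B$ so large that $\Gamma_B(x')>0$. The vectors $\Pi_BA\nu$, with $\nu$ admissible for $x'$, form a convex set at distance $\Gamma_B(x')$ from the origin. Hence there is a unit vector $f=\Pi_Bf$ such that $\ip f{A\nu}\ge\Gamma_B(x')$ for all these $\nu$.

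Let $h\in\cH_k$ with $\|h\|^2\ge xk$. The whole function $h$ is an element of $\cG$. For $n$ large, the point mass at $h$ with weight $x'/\|h\|^2$ is admissible for $x'$, because $x'(k+2)\le xk$. Therefore $\ip f{Ah}\ge\Gamma_B(x')\|h\|^2/x'$. By \eqref{linear}, we can truncate $f$ so that it has finitely many non-zero components $f_j$, all bounded, while still $f=\Pi_Bf$, $\|f\|\le1$ and
\begin{equation}\label{dual}
\ip f{Ah}\ge\big(\Gamma_B(x')/x'-\eta\big)\|h\|^2
\end{equation}
for all such $h$. The truncated $f$ does not depend on $n$. Define
\[
T=\sum_{j\ge2}\frac1{\sqrt{j!}}\int_{[0,n]^j}f_j(t_2-t_1,\dots,t_j-t_1)\prod_{i=1}^j(dN_{t_i}-dt_i),
\]
where the integrals are over distinct coordinates. The factorial moment formula gives $E_hT=\ip f{Ah}$. The orthogonality and isometry of multiple Poisson integrals \cite[Chapter 12]{LP} give $\Var_0T\le n\|f\|^2\le n$.

Write $T=\sum_iT_i$, according to the interval $((i-1)B,iB]$ which contains the smallest coordinate. The term $T_i$ depends only on the points in $((i-1)B,(i+1)B]$, and is bounded by a fixed polynomial in their number. The $T_i$ are thus $1$-dependent, with moments of every order bounded uniformly in $h$.

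If $F$ depends only on the points in an interval $I$ of length $3B$, the Cauchy--Schwarz inequality and \eqref{LR} give $|E_hF-E_0F|\le C(E_0F^2)^{1/2}\|h\one_I\|$. We apply this to $T_i$, $T_i^2$ and $T_iT_{i+1}$ and sum over $i$, which yields
\[
|\Var_hT-\Var_0T|\le C\sqrt n\,\|h\| .
\]
Add to the $T_i$ independent, identically distributed centred Gaussian variables with total variance $n-\Var_0T$, and divide the sum by $\sqrt n$. By \eqref{dual}, the resulting statistic satisfies the assumptions of Lemma \ref{power}, with $\cE=xk$ and $\gamma=\kappa x(\Gamma_B(x')/x'-\eta)$. By Lemma \ref{local}, $\gamma$ tends to $\kappa\Gamma(x)$ as $\eta\to0$, $B\to\infty$ and $x'\to x$.

\subsection{Proof of Proposition \ref{adapt}}

$(i)$ For $k\in[n^{a_1},n^{a_2}]$, take the prior of Section \ref{burst} with $\cE=(1-\varepsilon)\bar\cE(k)$, and with $\eta$ such that $(1+3\eta)^5(1-\varepsilon)^3<1$. The estimates of that section hold uniformly in $k$, and $w,\pi\le n^{-c}$. The block length $B$ is proportional to $k^{-2/3}$. We can therefore select $S\ge c\log n/\log\log n$ values of $k$ whose block lengths satisfy $B_i=\lceil\log n\rceil B_{i+1}$. Let $\bar Z_i$ and $\pi_i$ be the corresponding likelihood ratios and burst probabilities.

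By \eqref{burstvar}, \eqref{burstthird} and Lemma \ref{product}$(ii)$, there is a fixed $c_0>0$ such that the truncated variables $\tilde Z_i=\bar Z_i\one\{\bar Z_i\le(\log n)^{1-c_0}\}$ satisfy $E_0\tilde Z_i\to1$, uniformly in $i$.

Let $i<j$, so that each block of prior $i$ is a union of $B_i/B_j$ blocks of prior $j$. Fix a burst $g$ of prior $i$, and let $g'$ be a random burst in one of these smaller blocks. Then $\ip g{g'}$ is centred and bounded by $CB_j$. If $h_j$ is drawn from prior $j$, it follows that
\[
\E e^{\ip g{h_j}}\le(1+C\pi_jB_j^2)^{B_i/B_j}\le1+C\pi_jB_iB_j .
\]
We multiply over the blocks of prior $i$, and use $n\pi_l^2B_l\le C\log\log n$ for $l=i,j$:
\[
E_0[\bar Z_i\bar Z_j]\le\exp(Cn\pi_i\pi_jB_j)\le\exp\Big(C\sqrt{B_j/B_i}\,\log\log n\Big)=1+o(1).
\]
The average of the $\tilde Z_i$ thus has mean tending to one, and second moment at most $(\log n)^{1-c_0}/S+1+o(1)=1+o(1)$. It tends to $1$ in $\mathbb L_2(P_0)$. Hence the average of the $\bar Z_i$ tends to $1$ in $\mathbb L_1(P_0)$, which proves $(i)$.

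$(ii)$ The test uses at most $C\log n\log\log n$ bandwidths. By \eqref{BE}, \eqref{varT}, \eqref{thirdT} and $\Var_0T_w\le1$, each has null rejection probability at most
\[
\frac1{\log n\,(\log\log n)^2}+\frac C{(\log n)^2}.
\]
So the level tends to zero. Let $h\in\cH_k$ have energy at least $\cE=(1+\varepsilon)\bar\cE(k)$, with $k\in[n^{a_1},n^{a_2}]$. One of the bandwidths is equivalent to $2\cE/(D^2k)$. For it, \eqref{meanT} gives $E_hT_w\ge(1-o(1))(1+\varepsilon)^{3/2}\sqrt{2\log\log n}$. We conclude by \eqref{varT} and Chebyshev's inequality.

\subsection{Proof of Proposition \ref{gauss}}

Take $c_s=s(s-1)/2$ in \eqref{Lambda}. Lemma \ref{lam} still holds. The supremum is reached at $s=\min\{2,(1-\sqrt{\log k/\log n})^{-1}\}$, and $\lfloor k/2\rfloor\Lambda(k)$ is the stated expression. Consider first the null hypothesis $\mu=0$.

In the proof of Proposition \ref{LBrare}, take $\ell=1$, and replace each bump by one coordinate equal to $\sqrt{(1-\varepsilon)\Lambda}$. Again $E_0Z_i^s=e^{(1-\varepsilon)c_s\Lambda}$, and the rest is unchanged.

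For the upper bound, use intervals of integers and $\zeta_I=|I|^{-1/2}\sum_{i\in I}Y_i$. In (a), reject if $|\zeta_I|>(\log n)^{1/4}$, allowing all lengths $2^j\ge1$. In (b), use $X_Q=\sum_I(\zeta_I^2-1)$ over the $d_Q$ consecutive intervals of length $\lceil e^{Q-3}\rceil$. Its mean is as in \eqref{XQ} and its variance is $2d_Q+4E_\mu X_Q$. In (c), keep the partitions with $j\ge0$, noting that intervals shorter than $Q$ are themselves cells. Use the scores $f_y(I)=\one\{|\zeta_I|\ge y\}$, $0\le y\le Q$, whose mean is smallest under the null hypothesis.

The level bound and Steps 1 and 2 carry over. In Step 3, a lone piece is not split: it is paired with a neighbouring single coordinate, with $\delta'=y'=0$, so that $f_{y'}(I')=1$. Set $\Psi(s)=c_s(\ell\delta^2+\ell'\delta'^2)$ and $y=\lfloor\sigma|\delta|\sqrt\ell\rfloor$, and define $y'$ in the same way. Gaussian tail bounds give
\[
\log E_0f_y(I)\le-\tfrac12\sigma^2\ell\delta^2+C\sqrt Q,\qquad \log E_\mu f_y(I)\ge-\tfrac12(\sigma-1)^2\ell\delta^2-C\sqrt Q .
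\]
These imply \eqref{ppi}. Also \eqref{Psi} and \eqref{means} hold, so Steps 4 and 5 apply.

For an unknown constant mean, subtract the empirical mean from every $Y_i$, and add one common independent $\mathcal N(0,1/n)$ variable. The new vector is $\mathcal N(\mu-\bar\mu\one,I_n)$, where $\bar\mu$ is the average of the $\mu_i$. This gives the upper bound. The lower bound persists because the prior has $o(n)$ non-zero coordinates.

\subsection{Proof of Corollary \ref{unk}}

Let $\cE^*(n,k,b)$ denote the left side of Theorem \ref{main}. We claim that
\begin{equation}\label{stable}
\cE^*(n',k,b')\sim\cE^*(n,k,b)\qquad\text{if }n'\sim n\text{ and }b'\to b .
\end{equation}
By taking subsequences, we may place $k$ in one regime. Since $\cE^*$ is nondecreasing in $b$, it is enough to see that the equivalents of Theorem \ref{main} vary by a factor close to one when $n$ and $b$ do. This is clear for the third, and follows from \eqref{as} for the first. For the second, multiplying all clusters by $\theta\in(0,1)$ does not increase $\mathcal Q=\|A\cdot\|$. Writing $\Gamma^{(b)}$ to show the dependence on $b$, we get $\Gamma^{(b)}(\theta^2x)\le\Gamma^{(b/\theta)}(x)\le\Gamma^{(b)}(x)$, which proves the claim.

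Let $N_1$ be the total number of points, $n'=N_1-N_1^{2/3}$ and $b'=RL/n'-1$. Given $N_1$, draw a Poisson variable $M$ with mean $n'$. Accept if $n'\le1$, $b'\le0$ or $M>N_1$. Otherwise keep $M$ points chosen at random, and rescale them to $[0,n']$. Apply a level $\alpha$ test for the parameters $(n',k,b')$ whose second kind error is at most $\beta$ at all energies above $\cE^*(n',k,b')+1$.

Given $N_1$, the original points, taken in random order, are i.i.d. with density $\lambda/\bar\lambda$ on $[0,1]$. Extend them to an infinite i.i.d. sequence. Its first $M$ terms, rescaled, form a Poisson process on $[0,n']$ with $h(t)=\lambda(t/n')/\bar\lambda-1$. They are the retained points when $M\le N_1$. The level is therefore at most $\alpha$ for every constant $\lambda$.

Under the alternatives of the statement, $n'/n\to1$ and $b'\to b$ in probability. With probability tending to one, $M\le N_1$ and $n'\le L\bar\lambda$, so that $h\le b'$. Finally, $\|h\|^2=n'd_2^2(\lambda,\bar\lambda)/\bar\lambda^2$, and \eqref{stable} gives the bound on the second kind error.

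For the converse, under each of our three priors, $h$ is supported on a set of measure $o(n)$ with probability tending to one. Hence $\bar\lambda\to\lambda_0$ and, by the Cauchy--Schwarz inequality, $d_2(\lambda,\bar\lambda)\sim d_2(\lambda,\lambda_0)$. The proofs of the three lower bounds thus apply.

\section{Key arguments for lower bounds and technical results for upper bounds}\label{tech}

\subsection{Product priors and locally dependent statistics}

The first lemma is classical; see \cite{IS} for arguments of this kind.

\begin{lemma}[Product priors]\label{product}
Let $\bar Z=\prod_{j\le d}(1+V_j)$, where the $V_j\ge-1$ are i.i.d. and centred under $P_0$, and $dE_0|V_1|^3\to0$. Put $\gamma_n^2=dE_0V_1^2$.

$(i)$ If $\limsup\gamma_n\le\gamma<\infty$, level $\alpha$ tests satisfy $\liminf\bar P(\phi=0)\ge\Phi(z_\alpha-\gamma)$.

$(ii)$ If $t_n\to\infty$ and $\limsup\gamma_n^2/(2t_n)<1$, then $\bar P(\log\bar Z\le t_n)\to1$.
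\end{lemma}

\begin{proof}
$(i)$ Along a subsequence, $\gamma_n\to\gamma'\le\gamma$. Under $P_0$, Lyapunov's condition gives $\sum V_j\to\mathcal N(0,\gamma'^2)$ in law, and $\sum V_j^2\to\gamma'^2$ and $\sum|V_j|^3\to0$ in probability. So $\log\bar Z\to\mathcal N(-\gamma'^2/2,\gamma'^2)$. The Neyman--Pearson lemma and Le Cam's third lemma conclude.

$(ii)$ For $v\ge-1$, we have $(1+v)\log(1+v)\le v+v^2/2+C|v|^3$ and $(1+v)\log^2(1+v)\le Cv^2$. Under $\bar P$, $\log\bar Z$ is a sum of i.i.d. terms, and so has mean at most $\gamma_n^2/2+o(1)$ and variance at most $C\gamma_n^2$. We conclude by Chebyshev's inequality.
\end{proof}

We use the Berry--Esseen bound of \cite[Theorem 2.6]{CS}. If $T$ is a finite sum of $1$-dependent variables $T_j$ and $\Var\,T>0$, then, for an absolute constant $C$,
\begin{equation}\label{BE}
\sup_z\Big|P\Big(\frac{T-ET}{\sqrt{\Var\,T}}\le z\Big)-\Phi(z)\Big|\le C\,\frac{\sum_jE|T_j-ET_j|^3}{(\Var\,T)^{3/2}}.
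\end{equation}

\begin{lemma}[Limiting power]\label{power}
Let $\gamma>0$, and let $T$ be a statistic with $E_0T=0$. Assume that, uniformly over $h\in\cH_k$:
\begin{itemize}
\item $T$ is a sum of $1$-dependent terms whose centred third absolute moments have sum $o(1)$;
\item $\Var_hT\le C$, and $\Var_hT\to1$ along all sequences with $\|h\|^2=O(\cE)$;
\item $E_hT\ge(\gamma-o(1))\|h\|^2/\cE$ when $\|h\|^2\ge\cE$.
\end{itemize}
Then the test which rejects when $T$ exceeds its null $(1-\alpha)$-quantile has second kind error at most $\Phi(z_\alpha-\gamma)+o(1)$, uniformly over $h\in\cH_k$ with $\|h\|^2\ge\cE$.
\end{lemma}

\begin{proof}
By \eqref{BE}, the quantile tends to $z_\alpha$. Given a sequence of alternatives, pass to a subsequence along which $\|h\|^2/\cE$ is bounded or tends to infinity. Use \eqref{BE} in the first case and Chebyshev's inequality in the second.
\end{proof}

\subsection{The threshold function and the scores}

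By Taylor's formula, $\psi_s(x)/x^2=s(s-1)\int_0^1(1-t)(1+tx)^{s-2}dt$. For $1<s\le2$ this is nonincreasing in $x$, so
\begin{equation}\label{psi}
\psi_s(x)\ge c_sx^2,\qquad-1\le x\le b .
\end{equation}
The same formula gives
\begin{equation}\label{as}
\Lambda(r)=\sup_{1<s\le2}\chi_s\Big(\log n-\frac s{s-1}\log r\Big),\qquad\frac1{\chi_s}=s\int_0^1(1-t)(1+tb)^{s-2}dt .
\end{equation}
The factor $\chi_s=(s-1)/c_s$ is positive and continuous in $(s,b)\in[1,2]\times[0,\infty)$, and $\chi_2=1$.

\begin{lemma}[Properties of $\Lambda$]\label{lam}
Let $1\le r\le r'\le\sqrt n$ and $\eta>0$.

$(i)$ $\log(n/r^2)\le\Lambda(r)\le C\log(n/r^2)$.

$(ii)$ There is $s_0>1$, depending only on $\eta$ and $b$, such that the supremum over $s\in[s_0,2]$ in \eqref{as} is at least $\Lambda(r)/(1+\eta)$.

$(iii)$ $\Lambda(r)\le(1+\eta)\Lambda(r')+C_\eta\log(r'/r)$.
\end{lemma}

\begin{proof}
The bracket in \eqref{as} is nondecreasing in $s$ and equals $\log(n/r^2)$ at $s=2$, which gives $(i)$. For $(ii)$, choose $s_0$ with $\chi_s\le(1+\eta)\chi_{s_0}$ on $[1,s_0]$. Then $(iii)$ follows, because $\chi_ss/(s-1)$ is bounded on $[s_0,2]$.
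\end{proof}

\begin{lemma}[Means of the scores]\label{score}
Let $|I|=\ell$, and let $F(a)$ be the mean of $f_y(I)$ when $N(I)$ is Poisson with mean $\ell a$.

$(i)$ $0\le f_y(I)\le1$, and $F(a)\ge F(1)$ for all $a\ge0$.

$(ii)$ Fix $\eta>0$. Let $\delta\in[-1+\eta,b]$, $\ell\delta^2\asymp Q\to\infty$ and $\sigma\in[1,2]$. Let $y$ be $\sqrt\ell\,((1+\delta)^\sigma-1)$ rounded towards zero, and put $\Psi_1(s)=\ell\psi_s(\delta)$. For $Q$ large, $0<|y|\le Q$ and
\begin{align*}
\log F(1)&\le\Psi_1(\sigma)-\sigma\Psi_1'(\sigma)+C\sqrt Q,\\
\log F(a)&\ge\Psi_1(\sigma)-(\sigma-1)\Psi_1'(\sigma)-C\sqrt Q\qquad\text{whenever }(a-1)/\delta\ge1 .
\end{align*}
\end{lemma}

\begin{proof}
$(i)$ The two events in $f_y(I)$ are disjoint, and $\theta\le1$ because $t_0$ is a mode. If $t<0$, the score is zero. Otherwise
\[
F'(a)=\mathrm{sgn}(y)\,\ell\,\big(p_{\ell a}(t)-\theta p_{\ell a}(t_0)\big)=\mathrm{sgn}(y)\,\ell\,\theta\,p_{\ell a}(t_0)\,(a^{t-t_0}-1).
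\]
Since $y(t-t_0)\ge0$, this is nonpositive for $a<1$ and nonnegative for $a>1$.

$(ii)$ Put $v=(1+\delta)^\sigma$ and $H(v,a)=v\log(v/a)-v+a$. Direct computation gives
\[
\sigma\Psi_1'(\sigma)-\Psi_1(\sigma)=\ell H(v,1),\qquad(\sigma-1)\Psi_1'(\sigma)-\Psi_1(\sigma)=\ell H(v,1+\delta).
\]
The numbers $v$ and $1+\delta$ stay in a compact subset of $(0,\infty)$. Also $\ell\ge cQ$ and $|v-1|\asymp|\delta|\asymp\sqrt{Q/\ell}$. In particular $|y|\asymp\sqrt Q$.

Let $v'=1+y/\sqrt\ell$. Both $v'$ and $t/\ell$ lie within $2/\sqrt\ell$ of $v$, and $\partial_vH(\cdot,1)=O(|\delta|)$ in that range. So $\ell H(v',1)$ and $\ell H(t/\ell,1)$ lie within $C\sqrt Q$ of $\ell H(v,1)$. By Chernoff's bound, the first event in $f_y(I)$ has null probability at most $e^{-\ell H(v',1)}$. By Stirling's formula, $\theta\le Ce^{-\ell H(t/\ell,1)}$. This proves the bound on $F(1)$.

Next, $f_y(I)=1$ when $\mathrm{sgn}(\delta)(N(I)-\ell v)>0$. By stochastic monotonicity, it suffices to bound the probability of this event from below when $a=1+\delta$. Under the Poisson law with mean $\ell v$, the event $\{0<\mathrm{sgn}(\delta)(N(I)-\ell v)\le\sqrt\ell\}$ has probability at least $c$, by the central limit theorem. On this event,
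\[
\log\frac{p_{\ell(1+\delta)}(N(I))}{p_{\ell v}(N(I))}=-\ell H(v,1+\delta)-(N(I)-\ell v)\log\frac v{1+\delta}\ge-\ell H(v,1+\delta)-C\sqrt Q .
\]
This proves the bound on $F(a)$.
\end{proof}

\subsection{Autocorrelations and the variational problem}\label{sec:auto}

For $g\in\cG$ and $j\ge2$, define the autocorrelation of order $j$ by
\[
A_jg(t_2,\dots,t_j)=\int g(s)g(s+t_2)\cdots g(s+t_j)\,ds .
\]
Let $Ag=(A_jg/\sqrt{j!})_{j\ge2}$, an element of the Hilbert space $\bigoplus_{j\ge2}\mathbb L_2(\R^{j-1})$, and let $A\nu=\int Ag\,d\nu(g)$. Fubini's theorem gives $\ip{A_jg}{A_jg'}=\int\ip g{g'(\cdot-t)}^jdt$. Hence $\mathcal Q(\nu)=\|A\nu\|$, and
\begin{equation}\label{short}
\|A_jg\|^2\le2\ell\|g\|^{2j}\qquad\text{if $g$ is supported in an interval of length }\ell .
\end{equation}

Let $\Pi_B$ multiply each component by the indicator that $\mathrm{diam}\{0,t_2,\dots,t_j\}\le B$. This set has volume at most $(2B)^{j-1}$, and $|A_jg|\le D^{j-2}\|g\|^2$. Therefore
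\begin{equation}\label{linear}
\|\Pi_BAg\|\le C_B\|g\|^2\qquad\text{for all }g\in\cG .
\end{equation}
If $g,g'\in\cG$ are supported in one interval of length $M$, then $|A_jg-A_jg'|\le jD^{j-1}M\|g-g'\|_\infty$, and in the same way
\begin{equation}\label{lip}
\|Ag-Ag'\|\le C_M\|g-g'\|_\infty .
\end{equation}
A cluster measure is \emph{admissible for $x$} if it satisfies the two constraints in \eqref{Gamma}. Let $\Gamma_B(x)$ be the infimum of $\|\Pi_BA\nu\|$ over such measures.

\begin{lemma}[Properties of $\Gamma$]\label{auto}
For $g\in\cG$ and $t\in\R$,
\begin{equation}\label{cone}
A_2g(t)\ge\|g\|^2-\tfrac12D^2J(g)|t| .
\end{equation}
The function $\Gamma$ is a continuous, convex, increasing bijection of $[0,\infty)$, and $\Gamma(x)^2\ge2x^3/(3D^2)$.
\end{lemma}

\begin{proof}
We have $2\|g\|^2-2A_2g(t)=\int(g(s+t)-g(s))^2ds$. The integrand is at most $D^2$, and vanishes unless a jump lies between $s$ and $s+t$. This gives \eqref{cone}. For admissible $\nu$, it follows that
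\[
\|A\nu\|^2\ge\frac12\int\big(x-\tfrac12D^2|t|\big)_+^2dt=\frac{2x^3}{3D^2}.
\]
A mass $1/2$ at one bump shows that $\Gamma(x)<\infty$, and clearly $\Gamma(0)=0$. Convexity holds because $A\nu$ and the constraints are linear in $\nu$. The other properties follow from these.
\end{proof}

\begin{lemma}[Localisation]\label{local}
For every $x>0$, $\Gamma_B(x)$ increases to $\Gamma(x)$ as $B\to\infty$.
\end{lemma}

\begin{proof}
Clearly $\Gamma_B(x)$ is nondecreasing in $B$ and at most $\Gamma(x)$. Fix $\eta\in(0,\min(1,x))$ and $S=\lceil1/\eta\rceil$. Choose $M_1$ with $\eta/\sqrt{M_1}\le b$ and $4\Gamma(x)/\sqrt{M_1}\le\eta^3$. Then choose $M_2,\dots,M_{S+1}$ successively, so large that $M=M_i$ and $M'=\eta M_{i+1}$ satisfy
\begin{equation}\label{scales}
M'\ge M,\qquad2C_M\sqrt{x/M'}\le\eta,\qquad2Mx/M'\le\eta,
\end{equation}
where $C_M$ is the constant of \eqref{lip}. Put $B=M_S$.

Let $\nu$ be admissible for $x$, with $\|\Pi_BA\nu\|\le\Gamma(x)$. After reducing its mass, we may assume that $\int\|g\|^2d\nu=x$. We shall build from $\nu$ a measure on clusters of length at most $B$ which is nearly admissible, and whose full norm is not much larger than $\|\Pi_BA\nu\|$. Below, a \emph{piece} is a maximal interval on which a cluster is constant and non-zero. All counts and energies are integrated against the measure at hand.

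The number of pieces is at most $\int J\,d\nu\le1$. So there is $i\le S$ such that, with $M=M_i$ and $M'=\eta M_{i+1}$, the number of pieces of length in $(\eta M,M']$ is at most $\eta$. Call these pieces \emph{medium}, and the others \emph{short} or \emph{long}.

\medskip\noindent\emph{Step 1: cutting.}
Cut each cluster along the grid $U+M\Z$, with $U$ uniform on $[0,M]$. Translate each non-zero fragment to $[0,M]$, and let $\nu_1$ be the mean measure of the fragments. The energy is unchanged. A set of diameter $\Delta$ falls in one grid cell with probability $(1-\Delta/M)_+$. Thus $A\nu_1$ is obtained from $A\nu$ by multiplication by this factor, and
\[
\|A\nu_1\|\le\|\Pi_BA\nu\|\le\Gamma(x).
\]
Cutting may have created many jumps. To remove them, we distinguish the \emph{flat} fragments, which are constant on $[0,M]$, from the others.

\medskip\noindent\emph{Step 2: fragments which are not flat.}
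A new jump of such a fragment comes from a piece which is cut by the grid and has an endpoint inside that fragment. Each piece thus accounts for at most two of these jumps. A short piece is cut with probability at most $\eta$. Short and medium pieces therefore account for at most $4\eta$ new jumps.

In the fragments which are not flat, set to zero the parts of long pieces. This removes the remaining new jumps of these fragments and creates none. Each long piece meets at most two such fragments. The heights $\delta$ of the long pieces satisfy $\int\sum\delta^2\,d\nu\le x/M'$, and hence $\int\sum|\delta|\,d\nu\le\sqrt{x/M'}$. By \eqref{lip} and \eqref{scales}, this operation moves $A\nu_1$ by at most $\eta$ and lowers the energy by at most $\eta$.

\medskip\noindent\emph{Step 3: flat fragments.}
Let $e_0$ be their total energy. For every fragment $\int A_2g=(\int g)^2\ge0$, and this equals $M\|g\|^2$ for a flat one. Since $A_2\nu_1$ is supported in $[-M,M]$,
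\[
Me_0\le\int A_2\nu_1\le\sqrt{2M}\,\|A_2\nu_1\|\le2\sqrt M\,\Gamma(x).
\]
Replace the flat fragments with $\|g\|\le\eta$ by a point mass at $\eta M^{-1/2}\one_{[0,M]}$ with the same total energy. For a flat fragment, $A_2g=\|g\|^2K_M$, so the component of order two does not change. By \eqref{short}, the components of order at least three of a fragment with $\|g\|\le\eta$ have joint norm at most $\eta\sqrt M\|g\|^2$. The replacement thus moves the vector by at most $2\eta\sqrt Me_0\le4\eta\Gamma(x)$.

Every flat fragment now has energy at least $\eta^2$. Together they have at most $2e_0/\eta^2\le\eta$ jumps, by the choice of $M_1$.

\medskip\noindent\emph{Conclusion.}
The final measure $\nu_2$ has at most $1+5\eta$ jumps and energy at least $x-\eta$. Applying \eqref{Gamma} to $\nu_2/(1+5\eta)$ gives
\[
(1+5\eta)\,\Gamma\Big(\frac{x-\eta}{1+5\eta}\Big)\le\|A\nu_2\|\le\|\Pi_BA\nu\|+\eta\big(1+4\Gamma(x)\big).
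\]
This bounds $\|\Pi_BA\nu\|$ from below for every admissible $\nu$ for which it does not already exceed $\Gamma(x)$. Since $\Gamma$ is continuous, letting $\eta\to0$ ends the proof.
\end{proof}

\end{document}
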